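\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\tw}{\tilde w}
\newcommand{\sech}{\,{\rm sech}\,}
\begin{document}
\title{Breathers of the Modified Boussinesq Equation in Multiple--Time Variables
and the Breakdown of the Modified Korteweg--de Vries Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the multiple--time description of the modified Boussinesq equation from
solitary waves to two--soliton bound states (breathers), with rigorous error bounds.
We show that finite--energy solutions starting near a subsonic breather of amplitude
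$\epsilon$ remain near the breather family for times of order $\epsilon^{-7}$, and
that their wave numbers drift at an explicit, nonzero rate. The position of the
breather is then a quadratic function of the slow time $\epsilon^5t$, which no
normalization of the modified Korteweg--de Vries hierarchy can reproduce. We also
show that every breather, subsonic or not, has a lifetime $O(\epsilon^{-7})$. In the
subsonic case this bound is sharp.
\end{abstract}

\section{Introduction}

Our subject is the modified Boussinesq equation with focusing cubic nonlinearity,
\be
U_{tt}-U_{xx}+U_{xxxx}+2(U^3)_{xx}=0,
\label{mB}
\ee
a model for two--way propagation in anharmonic strings and chains. Its
unidirectional waves of small amplitude $\epsilon$ and length $1/\epsilon$ obey the
modified Korteweg--de Vries equation (mKdV) for $t\sim\epsilon^{-3}$.

To reach longer times, Manna \& Merle (1997), following Kraenkel {\em et al.} (1995),
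used slow times $\tau_{2j+1}\propto\epsilon^{2j+1}t$, in each of which the leading
term evolves by one equation of the mKdV hierarchy. They recovered in this way the
exact solitary wave
\be
U=k\sech k\big(x-\sqrt{1-k^2}\,t\big),
\ee
as well as the kink of the defocusing equation, and they expected the method to remove
the secularities of $N$--soliton solutions too. We settle this question for the
simplest solution in which two solitons interact for all time. This is the breather,
the two--soliton solution with wave numbers $\beta\pm i\alpha$ (Wadati 1973).

The hierarchy keeps $\alpha$ and $\beta$ constant and moves the breather uniformly.
We will prove that for a subsonic breather, $\beta^2>3\alpha^2$, the true law is
\be
\alpha\simeq\alpha(0)-\Gamma_\alpha\tau_7,\qquad
\beta\simeq\beta(0)-\Gamma_\beta\tau_7,
\label{law}
\ee
with explicit constants $\Gamma_\alpha>0$ and $\Gamma_\beta\ge0$. Our estimates hold
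on an interval of $\tau_7$, and for a ball of rescaled initial data, whose sizes do
not depend on $\epsilon$. The drift (\ref{law}) displaces the breather by a distance
comparable to its width as early as $\tau_5\sim1$. We will also prove, for all
$\alpha,\beta>0$, that no solution stays near the breather for longer than
$O(\epsilon^{-7})$.

Long--wave approximations of quadratic Boussinesq equations have been justified for
$t\sim\epsilon^{-3}$ (Schneider 1998; Wayne \& Wright 2002) and recently for
$t\sim\epsilon^{-3}|\log\epsilon|$ (Hong \& Jang 2026). Results for unbounded times on
(\ref{mB}) are available for one solitary wave (Maul\'en \& Mu\~noz 2025; Bae {\em et
al.} 2026) and for solitary waves which move apart (Alvarez \& Esfahani 2024).
Breathers are stable within mKdV itself (Alejo \& Mu\~noz 2013, 2015), and real double
solitons of mKdV have been followed in a slowly varying potential (Holmer {\em et
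al.} 2011). The fate of mKdV breathers in nonintegrable models has been studied
numerically (Kalisch {\em et al.} 2022; Haight {\em et al.} 2026). We know of no
earlier proof of a law such as (\ref{law}) for them.

Several ideas used below are due to others. The hierarchy is known to meet formal
obstacles in nonintegrable systems (Kodama \& Mikhailov 1996). Radiative decay of
breathers is familiar from formal perturbation theory (Kivshar \& Malomed 1989), and
nonpersistence theorems exist for the sine--Gordon breather (Denzler 1993; Birnir
{\em et al.} 1994). Our damping rate is a nonlinear Fermi golden rule in the sense of
Sigal (1993) and Soffer \& Weinstein (1999). We use squared eigenfunctions (Kaup 1976),
the conjugation of a linearized flow to a simpler one (Kowalczyk {\em et al.} 2022),
the exponential weights of Pego \& Weinstein (1994), and the monotonicity and
compactness method of Martel \& Merle (2001). One exponential weight cannot damp both
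families of linear waves of (\ref{mB}), as Bae {\em et al.} point out, so the backward
waves will need a separate argument.

In Sec.~II we introduce the slow variables and the breather. In Sec.~III the linearized
mKdV operator is conjugated to the Airy operator, and in Sec.~IV this gives the first
correction and the emitted waves. Sec.~V bounds the remainder and Sec.~VI derives the
evolution of the wave numbers. The two theorems are stated and proved in Sec.~VII.
Sec.~VIII expresses the result in the laboratory frame, and Sec.~IX concludes.

\section{The Multiple Time Formalism for a Bound State}

We put
\be
U=\epsilon u,\quad \xi=\epsilon(x-t),\quad \tau=\tau_3=\tfrac12\epsilon^3t,\quad
\delta=\tfrac14\epsilon^2,\quad \tau_5=\delta\tau,\quad\tau_7=\delta^2\tau .
\ee
With $G(u)=u_{\xi\xi}+2u^3$, eq.~(\ref{mB}) becomes
$\delta u_{\tau\tau}-u_{\xi\tau}+G(u)_{\xi\xi}=0$, which we write as
\be
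u_\tau=q_\xi,\qquad \delta q_\tau=\big(q-G(u)\big)_\xi .
\label{sys}
\ee
For $\delta=0$ this reduces to the mKdV equation $u_\tau=G(u)_\xi$. We denote by
$\ip{\cdot}{\cdot}$ and $\|\cdot\|$ the scalar product and norm of $L^2(d\xi)$, and set
$$\|(u,q)\|_\delta^2=\|u\|_{H^1}^2+\delta\|q\|^2 .$$
System (\ref{sys}) is locally well posed in $H^1\times L^2$, regularity persists, and a
solution continues as long as its norm is bounded (Bona \& Sachs 1988; Linares 1993;
Bae {\em et al.} 2026, Theorem 1.1). The integral identities below may therefore be
derived for smooth solutions and extended by continuity. The momentum and the energy
\be
M=\int(u^2-2\delta uq)\,d\xi,\qquad E=\int(u_\xi^2-u^4+\delta q^2)\,d\xi
\ee
are conserved.

The breather depends on $\gamma=(X,\theta,\alpha,\beta)$, with $\alpha,\beta>0$.
Writing $z=\xi+X$, it is
\be
B=\Theta_z,\qquad \Theta=2\arg f,\qquad
f=\alpha\cosh\beta z+i\beta\sin(\alpha z+\theta),
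\ee
and we set $Q=G(B)$. It solves mKdV when $\dot X=v$ and $\dot\theta=\omega$, where
\be
v=\beta^2-3\alpha^2,\qquad\omega=2\alpha(\alpha^2+\beta^2),
\ee
and (Alejo \& Mu\~noz 2013, Sec.~2, in a different normalization)
\be
M_B=\int B^2=4\beta,\qquad E_B=\int(B_z^2-B^4)=4\alpha^2\beta-\tfrac43\beta^3 .
\label{ME}
\ee
The two Jacobians
\be
\frac{\partial(v,\omega)}{\partial(\alpha,\beta)}=-4\beta(9\alpha^2+\beta^2),\qquad
\frac{\partial(M_B,E_B)}{\partial(\alpha,\beta)}=-32\alpha\beta
\label{jac}
\ee
do not vanish. Each higher equation of the hierarchy also leaves $\alpha,\beta$ fixed
and moves $X,\theta$ at constant rates (Alejo \& Cardoso 2019). Thus, however the slow
times are normalized, the multiple--time scheme makes $X$ an affine function of $t$.

We will use $\partial_\gamma=(\partial_z,\partial_\theta,\partial_\alpha,\partial_\beta)$
and the operators
\be
D=v\partial_z+\omega\partial_\theta,\quad L=\partial_z^2+6B^2,\quad
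\cL=D-\partial_zL,\quad \cL_0=D-\partial_z^3 .
\ee
The mKdV equation reads $DB=Q_z$, or $D\Theta=Q$. Since $Q_z=LB_z$ and $DQ=L\,DB$,
\be
DY=LY_z\qquad\mbox{for }Y=B\mbox{ and }Y=Q .
\label{adj}
\ee
Differentiating $DB=Q_z$ with respect to the parameters gives
\be
\cL B_z=\cL B_\theta=0,\quad \cL B_\alpha=-v_\alpha B_z-\omega_\alpha B_\theta,\quad
\cL B_\beta=-v_\beta B_z-\omega_\beta B_\theta .
\label{tang}
\ee
A bar will denote the mean over $\theta$.

\section{From the Linearized mKdV Operator to the Airy Operator}

The mKdV equation is the compatibility condition of
\be
\psi_\xi=\begin{pmatrix}\mu/2&u\\-u&-\mu/2\end{pmatrix}\psi,\qquad
\psi_\tau=\begin{pmatrix}\mu^3/2+\mu u^2&\mu^2u+\mu u_\xi+G\\
-\mu^2u+\mu u_\xi-G&-\mu^3/2-\mu u^2\end{pmatrix}\psi .
\label{lax}
\ee
For $u=B$, define real functions $Z,p_1,p_2$ by $Z+iB=2f_z/f$ and
$p_1+ip_2=(\alpha^2+\beta^2)f^*/f$. The elementary identities
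$$ {\rm Re}(f_{zz}f^*)=|f_z|^2,\qquad
2f_{zz}+(\alpha^2-\beta^2)f=(\alpha^2+\beta^2)f^*,\qquad f^*/f=e^{-i\Theta}$$
give $Z_z=B^2$, $p_2=B_z+BZ$, $p_{1,z}=Bp_2$ and $p_{2,z}=-Bp_1$. These four relations
say that
\be
\psi=e^{(\mu\xi+\mu^3\tau)/2}\,(P_1,P_2)^T,\qquad
P_1=\mu^2-\mu Z+p_1,\quad P_2=-\mu B+p_2,
\ee
solves the first equation (\ref{lax}). By compatibility, the defect in the second
equation also solves the first. For imaginary $\mu$ its length is then independent of
$\xi$, and it tends to zero as $\xi\to-\infty$. So the defect vanishes for imaginary
$\mu$, hence for all $\mu$.

Now let $\Phi=\psi_1^2+\psi_2^2$. By (\ref{lax}), both $\Phi_\tau$ and
$\Phi_{\xi\xi\xi}+6B^2\Phi_\xi$ equal
$(\mu^3+2\mu B^2)(\psi_1^2-\psi_2^2)+4\mu B_\xi\psi_1\psi_2$. We write
$P_1^2+P_2^2=\sum_{j=0}^4b_j\mu^j$, where $b_4=1$, and define
\be
Aw=\sum_{j=0}^4(-\partial_z)^j(b_jw).
\ee
Then $\Phi=A^\dagger e^{\mu\xi+\mu^3\tau}$. The operator
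$(D-L\partial_z)A^\dagger-A^\dagger\cL_0$ contains only $z$--derivatives and
annihilates every exponential, so it is zero. Taking adjoints,
\be
A\cL=\cL_0A .
\label{inter}
\ee
The coefficients of $A$ are smooth and $\pi$--periodic in $\theta$. As $z\to\pm\infty$
they converge exponentially, with all their derivatives, to those of
\be
A_\pm=\big((\partial_z\pm\beta)^2+\alpha^2\big)^2 .
\label{Apm}
\ee

We also need the kernel of $A$. For every $\theta$,
\be
\ker A={\rm span}\{B_z,B_\theta,B_\alpha,B_\beta\}.
\label{ker}
\ee
Indeed, a solution of $\cL_0g=0$ which is periodic in $\theta$ and rapidly decreasing
in $z$ vanishes, because its Fourier components satisfy
$(k^3+vk+n\omega)\hat g_n(k)=0$. By (\ref{tang}) and (\ref{inter}) this applies first to
$AB_z$ and $AB_\theta$, and then to $AB_\alpha$ and $AB_\beta$. The four functions are
independent, as one sees by differentiating
$\Theta\sim(4\beta/\alpha)e^{-\beta z}\sin(\alpha z+\theta)$ at $z\to+\infty$. Since $A$
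has order four, (\ref{ker}) follows.

\section{The First Correction: Outgoing Waves}

From here to the end of Sec.~VI, $(\alpha,\beta)$ lies in a small neighbourhood of a
point $(\alpha_0,\beta_0)$ with $v_0=\beta_0^2-3\alpha_0^2>0$. We put
$$b=\beta_0/2,\qquad a=\sqrt{v_0}/2<b,\qquad \Lambda(z)=\min(1+|z|,e^{bz}).$$
Constants $C$ and symbols $O(\cdot)$ depend only on $\alpha_0,\beta_0$.

Substituting $u=B+\delta\phi$ and $q=Q+O(\delta)$ in $(u-\delta q)_\tau=G(u)_\xi$, we
find at order $\delta$
\be
\cL\phi=DQ .
\label{corr}
\ee
Since $B$ changes sign under $\theta\to\theta+\pi$, we can expand
$A\,DQ=\sum_nF_n(z)e^{in\theta}$, where $n$ runs here and below over the odd integers.
Let $k_n$ be the real root of $k^3+vk+n\omega=0$. Then $k_{\mp1}=\pm2\alpha$, and so
$|k_n|\ge2\alpha$. Define
\be
a_n=\frac{\int e^{-ik_nz}F_n(z)\,dz}{(v+3k_n^2)\big((ik_n+\beta)^2+\alpha^2\big)^2}\,.
\label{an}
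\ee

\noindent LEMMA 1. {\em Equation (\ref{corr}) has a real solution, $2\pi$--periodic in
$\theta$ and $C^1$ in $(\alpha,\beta)$, such that
\be
|\phi|\le C\min(1,e^{bz}),\qquad |\phi_\alpha|+|\phi_\beta|\le C\Lambda,\qquad
\lim_{z\to+\infty}\Big(\phi-\sum_na_ne^{i(k_nz+n\theta)}\Big)=0 .
\label{phi}
\ee
These relations remain true after any differentiation in $z$ and $\theta$.}

\medskip\noindent Proof: We first solve $\cL_0g=A\,DQ$. The roots of
$v\mu+in\omega-\mu^3$ are $ik_n$ and $-ik_n/2\pm(v+3k_n^2/4)^{1/2}$, and the last two
have real parts of modulus at least $\beta$. Take $g=\sum g_ne^{in\theta}$ with
$$g_n(z)=\sum_{{\rm roots}\ \mu}\frac1{v-3\mu^2}\int^ze^{\mu(z-y)}F_n(y)\,dy .$$
The lower limit is $+\infty$ for the root with positive real part and $-\infty$ for the
other two. The $F_n$ and all their derivatives are $O(|n|^{-j}e^{-b'|z|})$ for every
$j$ and every $b'<\beta$. Hence $g$ is real and satisfies (\ref{phi}), with
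$(v+3k_n^2)^{-1}\int e^{-ik_ny}F_n\,dy$ in place of $a_n$.

Next let $\phi^0$ solve the ordinary differential equation $A\phi^0=g$ with zero Cauchy
data at $z=0$. By (\ref{Apm}) and Gronwall's lemma, its propagator from $y$ to $z$, in
the direction away from the origin, is $O(e^{-b'|z-y|})$. Variation of constants,
applied to the equation and to its derivatives, shows that $\phi^0$ satisfies
(\ref{phi}).

By (\ref{inter}) and (\ref{ker}),
$DQ-\cL\phi^0=c_zB_z+c_\theta B_\theta+c_\alpha B_\alpha+c_\beta B_\beta$, with
coefficients that are independent of $z$ and periodic in $\theta$. Pair this with $Y=B$
and $Y=Q$. The left side gives zero mean, because
$$\ip{\cL\phi^0}{Y}=\omega\partial_\theta\ip{\phi^0}{Y},\quad
\ip{DQ}{B}=\omega\partial_\theta\ip QB,\quad
\ip{DQ}{Q}=\tfrac12\omega\partial_\theta\|Q\|^2,$$
the first relation being a consequence of (\ref{adj}). The right side gives
$c_\alpha\partial_\alpha+c_\beta\partial_\beta$ applied to $M_B/2$ and to $-E_B/2$.
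Therefore $\bar c_\alpha=\bar c_\beta=0$ by (\ref{jac}).

Finally put $\phi=\phi^0+d_zB_z+d_\theta B_\theta+d_\alpha B_\alpha+d_\beta B_\beta$.
By (\ref{tang}), eq.~(\ref{corr}) holds if, with a prime for $\partial_\theta$,
$$\omega d_\alpha'=c_\alpha,\quad\omega d_\beta'=c_\beta,\quad
\omega d_z'=c_z+v_\alpha d_\alpha+v_\beta d_\beta,\quad
\omega d_\theta'=c_\theta+\omega_\alpha d_\alpha+\omega_\beta d_\beta .$$
The first two equations have periodic solutions. By (\ref{jac}) their constants of
integration can be chosen so that the last two have periodic solutions as well.
\hfill$\Box$

\medskip
Thus the breather emits forward waves with amplitudes $\delta a_n$. The second equation
(\ref{sys}) suggests that it also emits a backward wave $q\simeq-\delta h$, where
$$h(\theta)=\int DQ\,dz .$$
We will see that the corresponding losses of momentum and energy are
\be
\Gamma_M=\sum_n(v+3k_n^2)|a_n|^2,\qquad
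\Gamma_E=\overline{h^2}+\sum_nk_n^2(v+3k_n^2)|a_n|^2 .
\label{Gam}
\ee

The backward wave never vanishes. For all $\alpha,\beta>0$, whatever the sign of $v$,
\be
\overline{h^2}\ \ge\ \frac{8\pi^2\alpha^4(\alpha^2+\beta^2)^3}{\cosh^2(\pi\alpha/2\beta)} .
\label{pos}
\ee
To prove this, let $m(\theta)=\int\Theta\,dz$. Since $Q=D\Theta$, we have
$h=\omega^2m''$. Define $y(\varphi)$ by $\alpha\sinh y=\beta\sin\varphi$. The
substitution $\varphi=\alpha z+\theta$ and one integration by parts give
$$\int_0^{2\pi}\Theta\sin\theta\,d\theta=\cos\alpha z\int_0^{2\pi}
\frac{\beta\cos^2\varphi}{\alpha\cosh y}
\big[\sech(\beta z+y)+\sech(\beta z-y)\big]d\varphi .$$
Integrating in $z$, we obtain
$$m_1\equiv\frac1\pi\int_0^{2\pi}m\sin\theta\,d\theta
=\frac2{\cosh(\pi\alpha/2\beta)}\int_0^{2\pi}
\frac{\cos^2\varphi\,\cos(\alpha y/\beta)}{(\alpha^2+\beta^2\sin^2\varphi)^{1/2}}\,d\varphi .$$
Here $|\alpha y/\beta|\le|\sin\varphi|\le1$, so $\cos(\alpha y/\beta)>1/2$ and
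$m_1\ge\pi(\alpha^2+\beta^2)^{-1/2}\sech(\pi\alpha/2\beta)$. Bessel's inequality
$\overline{h^2}\ge\omega^4m_1^2/2$ now yields (\ref{pos}).

\section{Equations for the Remainder. Local Decay}

Consider a solution of (\ref{sys}) for which
$\nu=\|(u,q)(0)-(B_0,Q_0)\|_\delta$ is small, where $B_0$ is a breather with parameters
$\gamma_0=(X_0,\theta_0,\alpha_0,\beta_0)$. We let $\gamma$ depend on $\tau$ and write
\be
W=B+\delta\phi,\qquad u=B+\tw=W+w,\qquad q=Q+p,\qquad r=w-\delta p .
\ee
The function $\tw$ belongs to $H^1$, whereas $w$ is in general only bounded as
$z\to+\infty$. We fix $\gamma(\tau)$ by
\be
\ip rY=0,\qquad Y=B_z,\ B_\theta,\ B,\ Q .
\label{orth}
\ee
The matrix $\ip{\partial_\gamma B}{Y}$ is block triangular. One diagonal block is the
Gram matrix of $B_z,B_\theta$, and the other is invertible by (\ref{jac}). The implicit
function theorem therefore provides $\gamma(\tau)$ as long as the solution is near the
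breather family. It is $C^1$ because $u-\delta q\in C^1(H^{-2})$, and
\be
|\gamma(0)-\gamma_0|+\|(\tw,p)(0)\|_\delta\le C(\nu+\delta).
\label{init}
\ee

In this section and the next we assume that, on an interval $[0,T]$ with
$\delta^2T\le1$,
\be
\delta+\|(\tw,p)\|_\delta+|\alpha-\alpha_0|+|\beta-\beta_0|\le\eta ,
\label{boot}
\ee
where $\eta$ is a small constant to be chosen. In particular $|w|\le C\eta$. We set
$$s=\delta+\delta^2T,\qquad
\Delta=\nu^2+s+\sup_{[0,T]}\big(|\alpha-\alpha(0)|+|\beta-\beta(0)|\big).$$

By (\ref{orth}), $\ip{\tw}{B}$ and $\ip{\tw}{Q}$ are $O(\delta+\delta\|p\|)$. Hence
\begin{align*}
M&=M_B+\|\tw\|^2+O(\delta+\delta\|p\|),\\
E&=E_B+\|\tw_\xi\|^2+\delta\|p\|^2+O(\|\tw\|^2+\delta+\delta\|p\|).
\end{align*}
Comparing with $\tau=0$ and absorbing $\delta\|p\|$ by Young's inequality, we get
\be
\|(\tw,p)\|_\delta^2\le C\Delta\qquad\mbox{on }[0,T].
\label{glob}
\ee
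Near the breather the remainder is much smaller than this on average, as we now show.

Let $\ell=\dot\gamma-(v,\omega,0,0)$, so that $\partial_\tau=D+\ell\cdot\partial_\gamma$
on functions of $(z,\theta,\alpha,\beta)$. From (\ref{sys}) and (\ref{corr}),
\be
r_\tau=(w_{\xi\xi}+N)_\xi+e_1,\qquad w_\tau=p_\xi+e_2,\qquad N=6W^2w+6Ww^2+2w^3,
\label{rem}
\ee
where
$$e_1=\delta^2(6B\phi^2+2\delta\phi^3)_z-\ell\cdot\partial_\gamma(W-\delta Q),\qquad
e_2=-\delta D\phi-\ell\cdot\partial_\gamma W .$$
Lemma 1 gives $|e_1|\le C(\delta^2+|\ell|)\Lambda$ and
$|e_2|\le C(\delta+|\ell|)\Lambda$. Differentiating (\ref{orth}) in $\tau$ and inverting
the matrix above, we find
\be
|\ell|\le C\int e^{-b|z|}(|w|+\delta|p|)\,dz+C\delta^2\le C\eta .
\label{ell}
\ee

For $\rho\ge1$ we introduce the weights $\Psi=(e^{-a\rho}+e^{az})^{-1}$ and
$\chi=-\Psi_z$. They satisfy
\be
\tfrac a4e^{-a|z|}\le\chi\le ae^{-az},\quad\chi_{zz}\le a^2\chi,\quad
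a\Psi\le(1+e^{-az})\chi,\quad a\Psi^2=e^{-az}\chi,
\label{wt}
\ee
and $\chi\to ae^{-az}$ locally uniformly as $\rho\to\infty$. Define
$$I=\int\Psi(w^2-2\delta wp)=\int\Psi(r^2-\delta^2p^2),\quad
\cN^2=\int\chi(w^2+w_z^2+\delta p^2),\quad\cC^2=\int_{|z|<R}w^2 .$$
Since $(w^2-2\delta wp)_\tau=2wr_\tau-2\delta pw_\tau$, eqs.~(\ref{rem}) give
\begin{align}
\dot I={}&-\int\chi\big[\dot X(w^2-2\delta wp)+3w_z^2+\delta p^2\big]+\int\chi_{zz}w^2
\nonumber\\
&+\int\chi(6W^2w^2+8Ww^3+3w^4)+\int\Psi W_z(12Ww^2+4w^3)\nonumber\\
&+2\int\Psi(we_1-\delta pe_2).
\label{Idot}
\end{align}
We estimate the three lines with constants independent of $\rho$ and $R$. The first is
at most $-2c_1\cN^2$ for some $c_1>0$, because $\dot X=v_0+O(\eta)$, $a^2=v_0/4$ and
$2\delta|wp|\le\delta^{1/2}(w^2+\delta p^2)$. By (\ref{phi}) and (\ref{wt}), the second
is at most $C\int(e^{-(b-a)|z|}+\eta)\chi w^2$. By the last relation (\ref{wt}) and the
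Cauchy--Schwarz inequality, the third is at most $C\cN(\delta^{3/2}+|\ell|)$. Moreover,
(\ref{ell}) implies
\be
|\ell|\le C\cC+C(e^{-bR/2}+\delta^{1/2})\cN+C\delta^2,\qquad
|\ell|\le C(\cN+\delta^2).
\label{ell2}
\ee
Fixing $R$ large and then taking $\eta$ small, we arrive at
\be
\dot I+c_1\cN^2\le C_1(\cC^2+\delta^3),
\label{mono}
\ee
where $R$, $c_1$ and $C_1$ do not depend on $\rho$. The term $\cC^2$ is controlled by
the following lemma, in which $\lambda=av_0/4$.

\medskip\noindent LEMMA 2. {\em For every $\iota>0$ there is $\rho\ge1$ such that, if
$\eta\le1/\rho$ and $\rho\le\tau_0\le T$,}
\be
\int_{\tau_0-1}^{\tau_0}\cC^2d\tau\le
\iota\int_0^{\tau_0}e^{-\lambda(\tau_0-\tau)}(\cN^2+\delta^3)\,d\tau .
\label{obs}
\ee

\noindent Proof: Otherwise, for $\rho=j\to\infty$, there are solutions with
$\eta\le1/j$ which violate (\ref{obs}). Translate each of them so that $\tau_0=0$ and
$X(0)=0$, and call $n_j^2$ the left side of (\ref{obs}). Then
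\be
n_j^{-2}\int_{-j}^0e^{\lambda\tau}(\cN^2+\delta^3)\,d\tau\le1/\iota .
\label{norm}
\ee
By (\ref{boot}) and (\ref{ell}), along a subsequence $B$ converges on bounded time
intervals to an exact mKdV breather with wave numbers $\alpha_0,\beta_0$ and
$z=\xi+v_0\tau$.

On compact subsets of $\{\tau\le0\}$, (\ref{norm}) and (\ref{ell2}) show that $w/n_j$
is bounded in $L^2_\tau H^1_\xi$ and $\ell/n_j$ is bounded in $L^2_\tau$. They also show
that $\delta^2/n_j$, $\delta p/n_j$ and $(N-6B^2w)/n_j$ tend to zero in $L^2$. By
(\ref{rem}), $r_\tau/n_j$ is locally bounded in $L^2_\tau H^{-2}_\xi$, so $r/n_j$ is
locally precompact in $L^2_\tau H^{-1}_\xi$ by the Aubin--Lions lemma. The same then
holds for $w/n_j$. By interpolation a subsequence of $w/n_j$ converges strongly in
$L^2_{\rm loc}$. The limit $w^\infty$ is not zero, by the definition of $n_j$.

Passing to the limit, $w^\infty$ satisfies the conditions (\ref{orth}) for almost every
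$\tau$, together with
$$w^\infty_\tau=(Lw^\infty)_\xi-\ell^\infty\cdot\partial_\gamma B,\qquad
\int_{-\infty}^0\!\int e^{\lambda\tau-az}|w^\infty|^2d\xi\,d\tau<\infty .$$
By (\ref{inter}) and (\ref{ker}), $Aw^\infty$ solves the Airy equation. Thus
$g=e^{-az/2}Aw^\infty$ satisfies
$$g_\tau=\big[(\partial_\xi+a/2)^3-av_0/2\big]g,\qquad
\int_{-\infty}^0e^{\lambda\tau}\|g\|^2_{H^{-4}}\,d\tau<\infty .$$
The symbol of the operator in brackets has real part
$-\frac32ak^2+\frac18a^3-\frac12av_0\le-\lambda$. A nonzero $g$ would therefore grow at
least like $e^{\lambda|\tau|}$ as $\tau\to-\infty$, and the integral would diverge. So
$w^\infty(\tau)\in\ker A$ for almost every $\tau$. Then (\ref{ker}) and (\ref{orth})
force $w^\infty=0$, a contradiction. \hfill$\Box$

\medskip
We choose $\iota$ with $C_1\iota/(1-e^{-\lambda})\le c_1/2$. This fixes $\rho$, and
then $\eta$. By (\ref{init}) and (\ref{glob}),
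$$I(0)\le C(\nu^2+\delta^2),\qquad I\ge-C\delta\Delta,\qquad
\cC^2\le C(I+C\delta\Delta).$$
On $[0,\min(\rho,T)]$, (\ref{mono}) and Gronwall's lemma give
$\cC^2\le C(\nu^2+\delta\Delta)$. On $[\rho,T]$ we sum (\ref{obs}) over
$\tau_0=T,T-1,\dots$ and find
$C_1\int_\rho^T\cC^2\le\frac12c_1\int_0^T(\cN^2+\delta^3)$. Integrating (\ref{mono})
and using (\ref{ell2}), we conclude that
\be
\cD\equiv\int_0^T(\cN^2+|\ell|^2)\,d\tau\le C(\nu^2+\delta\Delta).
\label{decay}
\ee

\section{Higher Order Evolution Equations for the Wave Numbers}

In this section we prove that
\be
M_B\big|_0^T=-\delta^2T\,\Gamma_M+O(\cR),\qquad
E_B\big|_0^T=-\delta^2T\,\Gamma_E+O(\cR),
\label{drift}
\ee
where $\Gamma_M,\Gamma_E$ are evaluated at $(\alpha_0,\beta_0)$ and
$$\cR=\cD+s^{1/2}(\cD^{1/2}+\nu)+s(\delta^{1/2}+\Delta).$$
We will repeatedly use that $\delta^2$, $\delta^3T$ and
$\delta\int_0^T(\cN+|\ell|)\,d\tau$ are $O(\cR)$.

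Let $Y$ be $B$ or $Q$, and differentiate $\ip rY=0$ using (\ref{rem}). The terms
$\ip{(Lw)_z}{Y}$ and $\ip w{DY}$ cancel by (\ref{adj}), and
$|N-6B^2w|\le C(\delta|w|+w^2)$. There remains
\be
\ip{\ell\cdot\partial_\gamma B}{Y}=-6\delta^2\ip{B\phi^2}{Y_z}-\delta\ip p{DY}
+O\big(\cN^2+|\ell|^2+\delta\cN+\delta|\ell|+\delta^3\big).
\label{mod}
\ee
The left side equals $\dot M_B/2$ for $Y=B$ and $-\dot E_B/2$ for $Y=Q$. The term
$\delta\ip p{DY}$ contains the backward wave and contributes at leading order. We
compute it from
\be
\delta p_\tau-p_\xi=-\big(G(u)-Q\big)_\xi-\delta Q_\tau,\qquad
G(u)-Q=L\tw+6B\tw^2+2\tw^3,
\label{transp}
\ee
by testing against a solution of the adjoint transport equation.

The test function must be smooth in time. Extend $\gamma$ outside $[0,T]$ by $\ell=0$,
and let $\gamma^\sharp$ be its convolution with a fixed even mollifier supported in
$[-1,1]$. All derivatives of $\gamma^\sharp$ are bounded. Since the mollifier preserves
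affine functions,
$$|\gamma-\gamma^\sharp|\le C\ell^\sharp,\qquad
\ell^\sharp(\tau)=\int_{\tau-1}^{\tau+1}|\ell|,\qquad\int(\ell^\sharp)^2d\tau\le4\cD .$$
Let $\vartheta$ be a smooth cutoff, equal to $1$ on $(-\infty,-1]$ and to $0$ on
$[0,\infty)$. For $0\le\tau\le T$ put
$$H=\vartheta(\tau-T)\,(DY)\big|_{\gamma^\sharp},\qquad
\zeta=JH,\qquad (JH)(\xi,\tau)=\int_0^\infty H(\xi-y,\tau+\delta y)\,dy .$$
Replacing $DY$ by $H$ in $\delta\int_0^T\ip p{DY}d\tau$ costs at most
$C\delta^{1/2}(\cD+\cD^{1/2})=O(\cR)$.

Every derivative $H'$ of $H$, including $H$ itself, is $O(e^{-b|z|})$ and vanishes for
$\tau\ge T$. Along the path of integration in $J$, the variable $z$ decreases at a rate
at least $1/2$. Hence $|JH'|\le C\min(1,e^{bz})$. Also $\|JH'\|_{L^1}\le CT/\delta$, so
$\|JH'\|\le C(T/\delta)^{1/2}$. Furthermore $\zeta=0$ at $\tau=T$, and
\be
\zeta_\xi=H+\delta\zeta_\tau=H+\delta JH_\tau,\qquad
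\zeta_{\xi\xi\xi}=H_{\xi\xi}+\delta H_{\xi\tau}+\delta^2H_{\tau\tau}
+\delta^3JH_{\tau\tau\tau}.
\label{zeta}
\ee
Testing (\ref{transp}) against $\delta\zeta$ gives
\be
\delta\int_0^T\ip pH\,d\tau=\delta\int_0^T\ip{G(u)-Q}{\zeta_\xi}\,d\tau
-\delta^2\int_0^T\ip{Q_\tau}{\zeta}\,d\tau+\delta^2\ip p\zeta\big|_{\tau=0}.
\label{dual}
\ee
By (\ref{init}) the last term is at most $C(\nu+\delta)s^{1/2}=O(\cR)$.

In the first term we move the two derivatives of $L\tw$ onto $\zeta$ and use
(\ref{zeta}). Wherever a localized factor is present we substitute $\tw=\delta\phi+w$.
Only two terms have no such factor. By (\ref{glob}) they are
$$2\delta\ip{\tw^3}{JH_\tau}=O(\delta\Delta),\qquad
\delta^3\ip{\tw}{JH_{\tau\tau\tau}}=O(\delta^{3/2}).$$
Therefore
$$\ip{G(u)-Q}{\zeta_\xi}=\delta\ip{L\phi}{H}+O(\cN+\delta^{3/2}+\delta\Delta).$$
In the second term of (\ref{dual}) we use $Q_\tau=DQ+\ell\cdot\partial_\gamma Q$ and
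$\zeta=\int_{-\infty}^\xi H+O(\delta(1+|z|))$, which follows from (\ref{zeta}). After
this $H$ may be replaced by $DY$ again, at a cost
$C\delta^2(1+\int_0^T\ell^\sharp)=O(\cR)$. Thus (\ref{mod}) integrates to
\be
\int_0^T\ip{\ell\cdot\partial_\gamma B}{Y}\,d\tau=\delta^2\int_0^T\cF_Y\,d\tau+O(\cR),
\label{avg}
\ee
with
$$\cF_Y(\theta,\alpha,\beta)=-6\ip{B\phi^2}{Y_z}-\ip{L\phi}{DY}
+\Big\langle DQ,\int_{-\infty}^zDY\Big\rangle .$$
Write $\cF_Y-\overline{\cF_Y}=\omega\partial_\theta{\cal G}$ with ${\cal G}$ periodic.
Along the solution this equals $d{\cal G}/d\tau+O(|\ell|)$, so $\cF_Y$ may be replaced by
its mean in (\ref{avg}). Evaluating the mean at $(\alpha_0,\beta_0)$ costs
$Cs(\nu+\Delta)=O(\cR)$.

It remains to compute the two means. Using $DB=Q_z$ and $L\,DB=DQ=\cL\phi$, we have
\begin{align*}
\cF_B&=\tfrac12\omega\partial_\theta\|Q\|^2-\int\big(\phi\,\cL\phi+6BB_z\phi^2\big)dz,\\
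\cF_Q&=\tfrac12h^2-\int\big(L\phi\;\cL\phi+3\phi^2D(B^2)\big)dz .
\end{align*}
Both integrands are divergences:
\begin{align*}
\phi\,\cL\phi+6BB_z\phi^2&=D\big(\tfrac12\phi^2\big)
+\big(\tfrac12\phi_z^2-\phi\phi_{zz}-3B^2\phi^2\big)_z,\\
L\phi\;\cL\phi+3\phi^2D(B^2)&=D\big(3B^2\phi^2-\tfrac12\phi_z^2\big)
+\big(\phi_zD\phi-\tfrac12(L\phi)^2\big)_z .
\end{align*}
After averaging over $\theta$, only the boundary terms at $z=+\infty$ survive. There
$D\phi-\phi_{zzz}\to0$, and (\ref{phi}) with Parseval's formula gives
$\overline{\cF_B}=-\Gamma_M/2$ and $\overline{\cF_Q}=\Gamma_E/2$. This proves
(\ref{drift}).

By (\ref{ME}) and $v=-3E_B/M_B$, the corresponding rates of decrease of $\alpha$ and
$\beta$, and of increase of $v$, are
\be
\Gamma_\alpha=\frac{\Gamma_E+(\beta^2-\alpha^2)\Gamma_M}{8\alpha\beta},\qquad
\Gamma_\beta=\frac{\Gamma_M}4,\qquad
\Gamma_v=\frac{3\Gamma_E+v\Gamma_M}{4\beta}.
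\label{rates}
\ee
By (\ref{pos}), $\Gamma_\alpha$ and $\Gamma_v$ are strictly positive for every subsonic
breather.

\section{Radiation Fixes the Lifetime: General Statements and Proofs}

We can now collect the estimates.

\medskip\noindent THEOREM 1. {\em Let $B_0$ be a breather with parameters $\gamma_0$
and $\beta_0^2>3\alpha_0^2$. There are constants $\sigma_0,C>0$, depending only on
$\alpha_0,\beta_0$, with the following property. If $0<\delta\le\sigma_0$ and
$\nu=\|(u,q)(0)-(B_0,Q_0)\|_\delta\le\sigma_0$, then the solution of (\ref{sys}) exists
for $0\le\tau_7\le\sigma_0$. On this interval there is a $C^1$ function $\gamma(\tau)$,
with $|\gamma(0)-\gamma_0|\le C(\nu+\delta)$, such that, with $s=\delta+\tau_7$,
\begin{gather}
\|(u-B,q-Q)\|_\delta^2\le C(\nu^2+s),\qquad
\int_0^\tau\big(|\dot X-v|^2+|\dot\theta-\omega|^2\big)\le C(\nu^2+\delta s),
\label{T1}\\
|\alpha-\alpha(0)+\Gamma_\alpha\tau_7|+|\beta-\beta(0)+\Gamma_\beta\tau_7|
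\le C\big(\nu^2+\nu s^{1/2}+\delta^{1/2}s+s^2\big).
\label{T2}
\end{gather}
The constants $\Gamma_\alpha>0$ and $\Gamma_\beta\ge0$ are given by (\ref{an}),
(\ref{Gam}) and (\ref{rates}) at $(\alpha_0,\beta_0)$.}

\medskip\noindent Proof: Suppose that (\ref{boot}) holds on $[0,T]$, with
$\delta^2T\le\sigma_0$. By (\ref{decay}) and $s\le\Delta$,
\be
\cR\le C\big(\nu^2+\nu s^{1/2}+(\delta^{1/2}+s)\Delta\big).
\label{R}
\ee
The map $(\alpha,\beta)\mapsto(M_B,E_B)$ is a local diffeomorphism. Applying
(\ref{drift}) on every subinterval $[0,T']$, we get
$\Delta\le C(\nu^2+s)+C(\delta^{1/2}+s)\Delta$. For small $\sigma_0$ this gives
$\Delta\le C(\nu^2+s)$. By (\ref{init}) and (\ref{glob}), the left side of (\ref{boot})
is then at most $C\sigma_0^{1/2}\le\eta/2$. By continuity, the solution and its
decomposition extend to $T=\sigma_0\delta^{-2}$, and (\ref{boot}) holds throughout.

Now take $T=\tau$. Then (\ref{T1}) follows from (\ref{glob}) and (\ref{decay}).
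Estimate (\ref{T2}) follows from (\ref{drift}), (\ref{R}) and Taylor's formula, whose
remainder is $O(\Delta^2+\nu\Delta)$. \hfill$\Box$

\medskip
The error in (\ref{T2}) is small compared with the drift whenever
$\nu^2+\delta\ll\tau_7\ll1$. The next result needs no restriction on the speed.

\medskip\noindent THEOREM 2. {\em Fix any $\alpha,\beta>0$, and let
${\cal O}=\{(B,Q):X,\theta\in\mathbb R\}$. There are $\eta_0,C>0$ such that, for
$0<\delta\le\eta\le\eta_0$, a solution of (\ref{sys}) can stay within
$\|\cdot\|_\delta$--distance $\eta$ of ${\cal O}$ throughout $[0,T]$ only if}
\be
T\le C\eta^2\delta^{-2}.
\label{life}
\ee

\noindent Proof: We may assume $2\le T\le\delta^{-2}$. Indeed, once (\ref{life}) is
proved in this range, the value $T=\delta^{-2}$ is excluded for $C\eta_0^2<1$. Choose
$X(\tau)$ and $\theta(\tau)$ so that $u-\delta q-B$ is orthogonal to $B_z$ and
$B_\theta$. With $\tw=u-B$ and $p=q-Q$ we have $\|(\tw,p)\|_\delta\le C\eta$.
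Differentiating the two conditions and using
$$(u-\delta q-B)_\tau=(G(u)-Q)_\xi-\ell\cdot\partial_\gamma B,$$
we get $|\ell|\le C\eta$.

Define $X^\sharp,\theta^\sharp$ as in Sec.~VI, and put
$\vartheta_T(\tau)=\vartheta(-\tau)\vartheta(\tau-T)$. The map
$\tau\mapsto\tau-\delta X^\sharp(\tau)$ is a diffeomorphism of the line, so we may
define $K$ and $\zeta$ by
$$K\big(\tau-\delta X^\sharp(\tau)\big)=\vartheta_T(\tau)\,h\big(\theta^\sharp(\tau)\big),
\qquad \zeta=K(\tau+\delta\xi).$$
The function $K$ has bounded derivatives and is supported in an interval of length at
most $2T$. Hence
$$|\partial_\xi^j\zeta|\le C\delta^j,\qquad
\|\partial_\xi^j\zeta\|\le C\delta^j(T/\delta)^{1/2},\qquad
\zeta=\vartheta_T\,h(\theta)+O(\eta+\delta|z|).$$
Since $\zeta_\xi=\delta\zeta_\tau$, eq.~(\ref{transp}) gives
$$\int_0^T\ip{Q_\tau}{\zeta}\,d\tau
=\delta^{-1}\int_0^T\ip{G(u)-Q}{\zeta_\xi}\,d\tau-\ip p\zeta\Big|_0^T .$$
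The integrand on the left is $\vartheta_T\,h(\theta)^2+O(\eta)$. Because
$\dot\theta=\omega+O(\eta)$, inequality (\ref{pos}) shows that the left side is at least
$cT-C-C\eta T$, with $c>0$. On the right,
$$|\ip{G(u)-Q}{\zeta_\xi}|\le C\eta\big(\delta+\|\zeta_{\xi\xi\xi}\|\big)\le C\eta\delta,
\qquad|\ip p\zeta|\le C\eta\,T^{1/2}/\delta .$$
For small $\eta_0$ we obtain $T\le C+C\eta T^{1/2}/\delta$. As $\eta\ge\delta$, this
implies (\ref{life}). \hfill$\Box$

\medskip
In particular, (\ref{mB}) has no exact small breather which remains near an mKdV
breather, whether periodic up to translation or quasi--periodic. If $\beta^2>3\alpha^2$
and $\nu^2+\delta\ll\eta^2$, Theorem 1 keeps the solution within distance $\eta$ of
${\cal O}$ for $\tau\le c\eta^2\delta^{-2}$. In that case (\ref{life}) is sharp in both
$\eta$ and $\delta$.

\section{The Laboratory Frame. Comparison with the Hierarchy}

Take $\nu\le\delta$ in Theorem 1, for instance $(u,q)(0)=(B_0,Q_0)$. Then (\ref{T2})
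gives $v=v(0)+\Gamma_v\tau_7+O(\delta^{1/2}s+s^2)$, and (\ref{T1}) gives
$\int_0^\tau|\dot X-v|\le C(\tau\delta s)^{1/2}$. Since $s=\delta(1+\tau_5)$, an
integration yields
\be
X=X(0)+v(0)\tau_3+\tfrac12\Gamma_v\tau_5^2
+O\big(\delta^{1/2}(1+\tau_5)^2+\delta(1+\tau_5)^3\big).
\label{X}
\ee
The same formula holds for $\theta$, with $\omega(0)$ in place of $v(0)$ and
$-\omega_\alpha\Gamma_\alpha-\omega_\beta\Gamma_\beta$ in place of $\Gamma_v$.

On any bounded interval of $\tau_5=\epsilon^5t/8$ we thus have
$U=\epsilon B+O(\epsilon^2)$, uniformly in $x$. The centre of the breather,
$x_c=t-X/\epsilon$, is at
\be
x_c(t)=x_c(0)+\big(1-\tfrac12\epsilon^2v(0)\big)t-\frac{\Gamma_v}{128}\,\epsilon^9t^2+O(1),
\qquad
\Gamma_v\ge\frac{6\pi^2\alpha_0^4(\alpha_0^2+\beta_0^2)^3}{\beta_0\cosh^2(\pi\alpha_0/2\beta_0)} .
\label{lab}
\ee
For $t\sim\epsilon^{-5}$ the quadratic term is of order $1/\epsilon$, which is the width
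of the breather. We saw in Sec.~II that the hierarchy makes $x_c$ affine in $t$.
Therefore no normalization of the slow times gives the correct leading term on
$0\le\tau_5\le1$, even if it is allowed to depend on $\epsilon$ and on the initial data.

\section{Conclusion}

We have carried the multiple--time analysis of the modified Boussinesq equation from a
single wave to a bound state of two solitons, and justified it for times of order
$\epsilon^{-7}$.

The two cases differ through the function $h$, which is the rate of change of
$2\int u^3d\xi$ along the mKdV flow. For a solitary wave this rate is zero, no backward
wave is emitted, and the hierarchy reproduces the exact solution. For a breather it is
never identically zero. The breather loses energy on the scale $\tau_7$, and the
accumulated change of speed is visible on the scale $\tau_5$. The scheme of Manna \&
Merle therefore does not extend to all multisoliton solutions. For subsonic breathers
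it must be replaced by (\ref{T2}) and (\ref{X}).

Some questions remain open. For $\beta^2\le3\alpha^2$ we have proved only the upper
bound (\ref{life}), because the monotonicity (\ref{mono}) needs $v>0$. We have not
decided whether $\Gamma_M$ is strictly positive, and none of our conclusions depends on
it. Following the breather beyond $\tau_7=\sigma_0$ would require showing that the
forward radiation does not concentrate again. Collisions of unbound solitons and the
defocusing equation have not been treated here.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Alejo, M. A. \& Cardoso, E. 2019 Dynamics of breathers in the Gardner hierarchy: universality of the variational characterization. arXiv:1901.10409.
\item Alejo, M. A. \& Mu\~noz, C. 2013 Nonlinear stability of mKdV breathers. {\em Comm. Math. Phys.} {\bf 324}, 233.
\item Alejo, M. A. \& Mu\~noz, C. 2015 Dynamics of complex--valued modified KdV solitons with applications to the stability of breathers. {\em Anal. PDE} {\bf 8}, 629.
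\item Alvarez, V. \& Esfahani, A. 2024 Multi--solitons of one--dimensional Boussinesq equation. arXiv:2406.17498.
\item Bae, J., Cuccagna, S., Del Santo, D. \& Maeda, M. 2026 The asymptotic stability of the stable solitons of the generalized good Boussinesq equation. arXiv:2610.25939.
\item Birnir, B., McKean, H. P. \& Weinstein, A. 1994 {\em Comm. Pure Appl. Math.} {\bf 47}, 1043.
\item Bona, J. L. \& Sachs, R. L. 1988 {\em Comm. Math. Phys.} {\bf 118}, 15.
\item Denzler, J. 1993 {\em Comm. Math. Phys.} {\bf 158}, 397.
\item Haight, C., Roudenko, S., Son, D. \& Yang, K. 2026 Robustness of mKdV breathers: a numerical perspective. arXiv:2609.27080.
\item Holmer, J., Perelman, G. \& Zworski, M. 2011 Effective dynamics of double solitons for perturbed mKdV. {\em Comm. Math. Phys.} {\bf 305}, 363.
\item Hong, Y. \& Jang, J. 2026 Long--time validity of the Korteweg--de Vries approximation for the Boussinesq equation. arXiv:2609.30786.
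\item Kalisch, H., Alejo, M. A., Corcho, A. J. \& Pilod, D. 2022 Breather solutions to the cubic Whitham equation. arXiv:2201.12074.
\item Kaup, D. J. 1976 {\em J. Math. Anal. Appl.} {\bf 54}, 849.
\item Kivshar, Yu. S. \& Malomed, B. A. 1989 {\em Rev. Mod. Phys.} {\bf 61}, 763.
\item Kodama, Y. \& Mikhailov, A. V. 1996 Obstacles to asymptotic integrability. In {\em Algebraic Aspects of Integrable Systems}, Birkh\"auser, p.~173.
\item Kowalczyk, M., Martel, Y. \& Mu\~noz, C. 2022 {\em J. Eur. Math. Soc.} {\bf 24}, 2133.
\item Kraenkel, R. A., Manna, M. A., Montero, J. C. \& Pereira, J. G. 1995 Boussinesq solitary--wave as a multiple--time solution of the Korteweg--de Vries hierarchy. arXiv:patt-sol/9507005.
\item Linares, F. 1993 {\em J. Differential Equations} {\bf 106}, 257.
\item Manna, M. A. \& Merle, V. 1997 Modified Korteweg--de Vries hierarchies in multiple--times variables and the solutions of modified Boussinesq equations. arXiv:solv-int/9703006.
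\item Martel, Y. \& Merle, F. 2001 {\em Arch. Ration. Mech. Anal.} {\bf 157}, 219.
\item Maul\'en, C. \& Mu\~noz, C. 2025 On asymptotic stability of stable Good Boussinesq solitary waves. arXiv:2501.13649.
\item Pego, R. L. \& Weinstein, M. I. 1994 {\em Comm. Math. Phys.} {\bf 164}, 305.
\item Schneider, G. 1998 The long wave limit for a Boussinesq equation. {\em SIAM J. Appl. Math.} {\bf 58}, 1237.
\item Sigal, I. M. 1993 {\em Comm. Math. Phys.} {\bf 153}, 297.
\item Soffer, A. \& Weinstein, M. I. 1999 {\em Invent. Math.} {\bf 136}, 9.
\item Wadati, M. 1973 {\em J. Phys. Soc. Japan} {\bf 34}, 1289.
\item Wayne, C. E. \& Wright, J. D. 2002 Higher order modulation equations for a Boussinesq equation. arXiv:math/0207148.
\end{list}

\end{document}
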